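\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
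\newcommand{\bfmu}{\boldsymbol{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weak Campana points on hyperplane arrangements]{Weak Campana points of bounded height on log Fano hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a product of $s$ linear forms in $n+1$ variables over a number field. We study the points of $\PP^n$ at which $F$ is $m$-full, in the entire log Fano range $a:=n+1-s(1-1/m)>0$. We prove that these weak Campana points satisfy weak approximation, and that $\gg B^a$ of them have height at most $B$ and lie outside any given thin set. For hyperplanes in general position and $a>1$ we prove the full lower bound $B^a(\log B)^{b-1}$ predicted by Moerman's extension of Manin's conjecture to $\cM$-points. The results are unconditional, and the number of hyperplanes beyond the toric boundary may grow linearly with $n$. We also obtain the lower bound in Manin's conjecture for Fano cyclic covers of $\PP^n$ of index at least two which are branched along general hyperplanes.
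\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Moerman's conjecture \cite[Conjecture 1.4]{MoeConj} predicts the number of $\cM$-points of bounded height on a rationally connected pair. It extends Manin's conjecture, as well as the conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado on Campana points \cite{PSTVA}. In \cite{MoeToric}, Moerman proves it for split toric pairs over $\QQ$. A basic case of his theorem counts the points of $\PP^n$ at which the product of the $n+1$ coordinates is $m$-full.

The conjecture says that such points should remain plentiful when many more linear factors are added. A product of $s$ general linear forms should be $m$-full at $B^{a+o(1)}$ points of height at most $B$ outside a thin set, as long as
\begin{equation}\label{eq:a}
a=n+1-s\left(1-\frac1m\right)
\end{equation}
is positive. This is the log Fano range. For $m=2$ it allows $2n+1$ hyperplanes. Once $s>n+1$ there is no group action to exploit, and the values of the forms are tied together by $r=s-n-1$ linear equations. The log Fano range is $s>mr$, whereas square-root cancellation in the circle method would only reach $s>2mr$.

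In this article we produce the predicted power of $B$ in the whole log Fano range. For all but at most two values of $s$ in each dimension, we also produce the predicted power of $\log B$.

Let $K$ be a number field with ring of integers $\cO$, and let $n,s\geq1$ and $m\geq 2$. Let $L_1,\dots,L_s$ be nonzero linear forms in $n+1$ variables over $\cO$. Put $F=L_1\cdots L_s$ and $U=\{F\neq0\}\subset\PP^n$. For a finite place $v$, a point of $U(K_v)$ is a \emph{weak Campana point at $v$} if the value of $F$ at its primitive coordinates has valuation $0$ or at least $m$.

A \emph{local condition} $\Omega$ consists of a finite set $S$ of places, containing the infinite ones, and a nonempty open set $\Omega_v\subset U(K_v)$ for each $v\in S$. We write
\[
\cW(\Omega)=\{P\in U(K)\mid P\in\Omega_v\text{ for }v\in S,\ P\text{ is a weak Campana point at all }v\notin S\}.
\]
We denote the usual height on $\PP^n(K)$, relative to $K$, by $H$.

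\begin{theorem}\label{thm:exponent}
Assume that the number $a$ in \eqref{eq:a} is positive. Then for every local condition $\Omega$ and every thin set $Z\subset\PP^n(K)$,
\[
\#\{P\in\cW(\Omega)\setminus Z\mid H(P)\leq B\}\gg B^a\qquad\text{as }B\to\infty.
\]
In particular, the global weak Campana points are not thin, and they are dense in the product of the local spaces of weak Campana points.
\end{theorem}

There is no assumption on the position of the hyperplanes, and no assumption of local solubility. For hyperplanes in general position, $a$ is the Fujita invariant of the pair, and we can say more.

\begin{theorem}\label{thm:logs}
Assume that $s\geq n+2$, that any $n+1$ of the forms $L_i$ are linearly independent, and that $a>1$. Put
\[
b=\binom{s+m-1}{m}-s+1.
\]
Then for every local condition $\Omega$ and every thin set $Z\subset\PP^n(K)$,
\[
\#\{P\in\cW(\Omega)\setminus Z\mid H(P)\leq B\}\gg B^a(\log B)^{b-1}\qquad\text{as }B\to\infty.
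\]
\end{theorem}

This is the order of magnitude predicted by \cite[Conjecture 1.4]{MoeConj}; see Section \ref{sec:expected}. The condition $a>1$ means $s<mn/(m-1)$, while the log Fano range is $s<m(n+1)/(m-1)$. Theorem \ref{thm:logs} is a special case of Theorem \ref{thm:general}, in which the hyperplanes may have different weights.

\begin{example}
Let $K=\QQ$ and $m=2$. A product of any $2n+1$ nonzero linear forms in $n+1$ variables is squareful at $\gg B^{1/2}$ points of height at most $B$ outside any thin set. For $s$ forms in general position with $n+2\leq s\leq2n-1$, the number of such points is
\[
\gg B^{n+1-s/2}(\log B)^{s(s-1)/2}.
\]
For instance, there are $\gg B^{3/2}(\log B)^{10}$ primitive solutions of $x_1+\dots+x_5=0$ with $0<|x_i|\leq B$ and $x_1\cdots x_5$ squareful, outside any thin set.
\end{example}

The proof also gives a result on ordinary rational points. Suppose that $m$ divides $s$, and let $Y$ be the cyclic cover $y^m=F(\bfx)$ of $\PP^n$. Its anticanonical class is the pullback of $\cO(a)$, so $H(\bfx)^a$ is an anticanonical height on $Y$.

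\begin{corollary}\label{cor:covers}
Under the assumptions of Theorem \ref{thm:logs}, suppose that $m\mid s$. Then every dense Zariski open subset of $Y$ contains $\gg B(\log B)^{b-1}$ rational points of anticanonical height at most $B$.
\end{corollary}

This is the order predicted by Manin's conjecture; see Remark \ref{rem:covers}.

Earlier counts of weak Campana points on projective space concern boundaries which are geometrically toric. They include the lower bound in \cite[Proposition 3.6]{PSTVA}, Streeter's theorem on norm forms \cite{Str}, and \cite{MoeToric}. Beyond the toric case, attention has focused on Campana points, for which each $L_i$ is separately $m$-full. For $s=n+2$ there are asymptotic formulas of Van Valckenborgh \cite{VV} for $m=2$ and $n\geq3$, and of Browning and Yamagishi \cite{BY} when $n$ is large in terms of the weights. Bernert and Diao \cite{BD} treat $m=2$ and $n\leq2$. They build on \cite{BVV,Shu} and use the truncated form of Vojta's conjecture, of which a proof was recently announced \cite{OAI}. Wei \cite{Wei} proves weak approximation for Campana points on log Fano orbifold lines, and on $\PP^n$ with $n+3$ general hyperplanes of weight $2$. All these results have $r\leq2$. They concern a smaller set of points than ours, so our theorems do not contain them.

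Our proof has two ingredients. The first is geometric. On a linear space where $m$ of the forms are proportional, their product is a constant times an $m$-th power. Restricting to such a space costs $m-1$ dimensions and removes $m$ hyperplanes, so it does not change $a$. By repeating this, and by using an explicit conic when $a=1/m$, we find a subvariety with at least the expected number of weak Campana points through \emph{every} rational point of $U$. The subvariety has new places of bad reduction. These are harmless, because every $v$-adic point close enough to the boundary is a weak Campana point.

The second ingredient supplies the logarithms. We use the coordinates of Moerman's universal torsor of a toric pair \cite{MoeToric}, and observe that the $r$ equations are linear in $r+1$ of these coordinates. It suffices to count in a small open cone of possible logarithmic sizes of the coordinates. Obtaining all the logarithms from fibres of small height is a familiar device for rational points, used for example in \cite{FLS}.

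We prove lower bounds only. We do not prove matching upper bounds or an asymptotic formula, and for $0<a\leq1$ we do not obtain the predicted power of $\log B$.

\subsection{Structure of the paper}
Section \ref{sec:geometry} introduces hyperplane pairs with arbitrary weights and constructs the subvarieties mentioned above. Section \ref{sec:counting} begins with a sieve lemma and the proof of Theorem \ref{thm:exponent}. We then state Theorem \ref{thm:general} and prove it in two parts, first describing the parametrization and then counting. The last subsection proves Corollary \ref{cor:covers}.

\subsection{Notation}
We let $\NN=\{0,1,2,\dots\}$, $d=[K:\QQ]$ and $K_\RR=K\otimes\RR$. Finite places are identified with prime ideals, and $\cO_S$ is the ring of $S$-integers. A vector is \emph{primitive at $v$} if the minimum of the valuations of its entries is $0$. An element of $K_v$ is \emph{$m$-full} if its valuation is $0$ or at least $m$. We write $\one=(1,\dots,1)$, and $\one_I$ for the indicator vector of a set $I$. For $0<\eta<1/2$ we put
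\[
\cV_\eta=\{z\in K_\RR\mid |\sigma(z)-1|<\eta\text{ for all }\sigma\colon K\to\mathbb{C}\}.
\]
Implied constants may depend on all the fixed data, including $\Omega$ and $Z$, but not on $B$.

\section{Geometry of hyperplane pairs}\label{sec:geometry}

\subsection{Hyperplane pairs and \texorpdfstring{$\cM$}{M}-points}
From now on each form $L_i$ has its own integer weight $m_i\geq2$, and $m=\max_i m_i$. For $\bfe\in\NN^s$ we put $\wt(\bfe)=\sum_i e_i/m_i$, and we let
\[
\fM=\{\mathbf{0}\}\cup\{\bfe\in\NN^s\mid\wt(\bfe)\geq1\}.
\]
Together with the hyperplanes $L_i=0$, this set defines a pair $(\PP^n,M)$ in the sense of \cite{MoeConj}.

If $P\in U(K_v)$ has primitive coordinates $\bfx$, its multiplicity is
\[
\mult_v(P)=(\ord_vL_1(\bfx),\dots,\ord_vL_s(\bfx)).
\]
This is a locally constant function of $P$. We call $P$ an \emph{$\cM$-point}, or a weak Campana point, at $v$ if $\mult_v(P)\in\fM$. For equal weights this is the definition in the introduction. We define $\cW(\Omega)$ as before, and we put
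\[
N_\Omega(B)=\#\{P\in\cW(\Omega)\mid H(P)\leq B\}.
\]

We say that a local condition $\Omega'$, with set of places $S'\supset S$, \emph{refines} $\Omega$ if $\Omega'_v\subset\Omega_v$ for $v\in S$, and $\Omega'_v$ consists of $\cM$-points for $v\in S'\setminus S$. In that case $\cW(\Omega')\subset\cW(\Omega)$.

The following lemma is the standard passage from weak approximation to the Hilbert property. For Campana points and $\cM$-points, see \cite{NS,MoeApprox}.

\begin{lemma}\label{lem:thin}
For every thin set $Z$, each local condition has a refinement $\Omega'$ with $\cW(\Omega')\cap Z=\emptyset$.
\end{lemma}
\begin{proof}
By refining repeatedly, we may assume that $Z$ lies in a proper closed subset, or in the image of the rational points under a single irreducible cover of degree at least $2$. By \cite[\S3.6]{Ser}, there are then a constant $c<1$ and infinitely many primes $\fp$ such that the reduction of $Z$ modulo $\fp$ has at most $c(\Nm\fp)^n$ elements. The reduction of $F$ vanishes at $O((\Nm\fp)^{n-1})$ points. So for a suitable $\fp\notin S$ there is a residue class which misses $Z$ and on which $\mult_\fp=\mathbf 0$. We take this class as $\Omega'_\fp$.
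\end{proof}

It therefore suffices to prove our lower bounds for $N_\Omega(B)$, for all $\Omega$.

\subsection{The expected exponents}\label{sec:expected}
This subsection only serves to compare our results with the conjecture. Assume that the hyperplanes are in general position, and put
\begin{equation}\label{eq:ageneral}
a=n+1-\sum_{i=1}^s\left(1-\frac1{m_i}\right).
\end{equation}
In the notation of \cite{MoeConj,MoeToric}, each generator $\bfe$ of the pair has a prime divisor $\tilde D_\bfe$, and
\[
a\pr_M^*\cO(1)+K_{(\PP^n,M)}=\sum_\bfe(\wt(\bfe)-1)[\tilde D_\bfe].
\]
The generators which do not occur on the right are the vectors of weight $1$ with at most $n$ nonzero entries. If there are $g$ of these, then they define a pair of Picard rank $g-s+1$. Accordingly, the Fujita invariant is $a$ and the $b$-invariant is $g-s+1$; see \cite[Theorem 1.7]{MoeConj}.

In Theorems \ref{thm:logs} and \ref{thm:general}, every vector of weight $1$ has at most $n$ nonzero entries, by Lemma \ref{lem:zero}. For equal weights we thus have $g=\binom{s+m-1}{m}$.

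\subsection{Admissible morphisms}
Let $k\geq1$, and let $\varphi\colon\PP^k\to\PP^n$ be a morphism over $K$ given by forms of degree $\delta\geq1$ with no common zero. Assume that $F\circ\varphi\neq0$. Factorize over $K$:
\begin{equation}\label{eq:factor}
L_i\circ\varphi=\lambda_i\prod_GG^{e_{G,i}},\qquad \lambda_i\in K^\times.
\end{equation}
Here $G$ runs over the irreducible factors of $F\circ\varphi$, taken up to scalars. We call $G$ \emph{free} if $\wt(\bfe_G)\geq1$, and \emph{special} otherwise.

\begin{definition}\label{def:admissible}
The morphism $\varphi$ is \emph{admissible} if $F\circ\varphi$ vanishes at some point of $\PP^k(K)$, all special factors are linear, and one of the following holds.
\begin{enumerate}
\item The special factors are linearly independent. If there are $j$ of them, we put $\alpha(\varphi)=(k+1-j+j/m)/\delta$.
\item We have $k=1$ and $m=2$, and there are three special factors. We put $\alpha(\varphi)=1/(2\delta)$.
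\end{enumerate}
\end{definition}

We always choose coordinates $t_1,\dots,t_{k+1}$ on $\PP^k$ in which the special factors are $t_1,\dots,t_j$ in case (1), and $t_1,t_2,t_1+t_2$ in case (2).

\begin{lemma}\label{lem:pullback}
Let $\varphi$ be admissible, and assume that some point of $\varphi(\PP^k(K))$ lies in $\Omega_v$ for all $v\in S$. Then for every sufficiently large finite set $S'\supset S$ there are nonempty open sets $\Theta_v\subset\PP^k(K_v)$, for $v\in S'$, with the following property. If $t\in\PP^k(K)$ lies in $\Theta_v$ for all $v\in S'$, and the special factors are $m$-full at primitive coordinates of $t$ for all $v\notin S'$, then $\varphi(t)\in\cW(\Omega)$.
\end{lemma}
\begin{proof}
Take $S'$ so large that, outside $S'$, the $\lambda_i$ are units, the forms $G$ are integral, and $\varphi$ maps primitive vectors to primitive vectors. For $v\notin S'$ and primitive coordinates $\bft$, equation \eqref{eq:factor} gives
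\[
\mult_v(\varphi(t))=\sum_G\ord_v(G(\bft))\,\bfe_G.
\]
Every nonzero summand has weight at least $1$. For free $G$ this holds by definition. For special $G$ it holds because $\ord_vG(\bft)\geq m$. So $\varphi(t)$ is an $\cM$-point at $v$.

For $v\in S$ we take $\Theta_v=\varphi^{-1}(\Omega_v)$. For $v\in S'\setminus S$ we take a small neighbourhood of a rational zero of $F\circ\varphi$, and remove from it the zeros of $F\circ\varphi$. This set is open, and it is nonempty since $k\geq1$. On its image the entries of $\mult_v$ have sum at least $m$, so the image consists of $\cM$-points.
\end{proof}

The next proposition is where we use the log Fano condition.

\begin{proposition}\label{prop:through}
Assume that all weights equal $m$ and that $a>0$. For every $P\in U(K)$ there is an admissible morphism $\varphi$ with $P\in\varphi(\PP^k(K))$ and $\alpha(\varphi)\geq a$.
\end{proposition}
\begin{proof}
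Let $\bfx^0$ be coordinates for $P$. Admissibility does not depend on the scaling of the $L_i$, so we may assume that $L_i(\bfx^0)=1$ for all $i$.

Write $s=hm+j$ with $0\leq j<m$, and put $N=n+1-h(m-1)$. Then
\begin{equation}\label{eq:aN}
a=N-j+j/m.
\end{equation}
Since $a>0$, we have $N\geq\max(j,1)$. If $N=1$, then $j\leq1$, and $h\geq1$ because $n\geq1$. In that case we replace $(h,j,N)$ by $(h-1,j+m,m)$, which preserves \eqref{eq:aN}. We now have $N\geq2$, and
\[
\text{either}\quad j\leq\min(N,m)\qquad\text{or}\qquad(N,j)=(m,m+1).
\]
In the second case $a=1/m$.

Divide $L_{j+1},\dots,L_s$ into $h$ groups of $m$ forms. Asking that the forms in each group take equal values imposes $h(m-1)$ linear conditions, all satisfied by $\bfx^0$. Choose an $N$-dimensional subspace $W\ni\bfx^0$ on which they hold. Then
\[
F|_W=\lambda\,G_0^m\,L_1\cdots L_j
\]
for a constant $\lambda$ and a nonzero form $G_0$. All our morphisms will factor through $\PP(W)$, so all factors coming from $G_0$ will be free. When $\varphi$ is the inclusion of a linear space of positive dimension containing $P$, the form $F\circ\varphi$ is a product of linear forms and has a rational zero.

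\emph{Case 1: $L_1,\dots,L_j$ are linearly independent on $W$.} Take the inclusion of $\PP(W)$. Its special factors are among $L_1,\dots,L_j$, so $\alpha(\varphi)\geq a$ by \eqref{eq:aN}.

\emph{Case 2: they are dependent, and their common kernel $W_0\subset W$ is nonzero.} Take the inclusion of $\PP(W_0\oplus K\bfx^0)$. On this space $L_1=\dots=L_j$, so there is at most one special factor, and $\alpha(\varphi)\geq\dim W_0$. If $j\leq\min(N,m)$, then $\dim W_0\geq N-j+1\geq a$. Otherwise $\dim W_0\geq1>a$.

If $j\leq N$, then one of these two cases applies. So it remains to treat $(N,j)=(m,m+1)$ and $W_0=0$. The forms $L_1,\dots,L_{m+1}$ then identify $W$ with a hyperplane
\[
\gamma_1X_1+\dots+\gamma_{m+1}X_{m+1}=0,\qquad\text{where }\gamma_1+\dots+\gamma_{m+1}=0,
\]
and they identify $\bfx^0$ with $\one$.

\emph{Case 3: some $\gamma_i$ vanishes,} say $\gamma_1=0$. Take the line $(u:w)\mapsto(u:w:\dots:w)$. It has at most one special factor, so $\alpha(\varphi)>1>a$.

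\emph{Case 4: no $\gamma_i$ vanishes and $m=2$.} Take the line $\PP(W)$. It has at most three special factors, so it is admissible and $\alpha(\varphi)\geq1/2=a$.

\emph{Case 5: no $\gamma_i$ vanishes and $m\geq3$.} Put
\[
\ell=w+\frac{\gamma_1}{\gamma_m}(w-u),\qquad \ell'=u+\frac{\gamma_2}{\gamma_{m+1}}(u-w),
\]
and define $\varphi(u:w)$ by
\[
X_1=u^2,\quad X_2=w^2,\quad X_i=uw\ \ (3\leq i\leq m-1),\quad X_m=u\ell,\quad X_{m+1}=w\ell'.
\]
Then $\sum_i\gamma_iX_i=(\sum_i\gamma_i)uw=0$. So $\varphi$ is a morphism $\PP^1\to\PP(W)$ with $\delta=2$, and $\varphi(1:1)=P$. Moreover
\[
X_1\cdots X_{m+1}=u^mw^m\ell\ell'.
\]
Hence $F\circ\varphi$ has a rational zero, and its special factors are among $\ell$ and $\ell'$. It follows that $\varphi$ is admissible and that $\alpha(\varphi)\geq(2/m)/2=a$.
\end{proof}

\section{\texorpdfstring{$\cM$}{M}-points of bounded height on hyperplane pairs}\label{sec:counting}

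\subsection{Heights and a sieve}
The height is $H(\bfx)=\prod_v\max_i|x_i|_v$, with the absolute values normalized so that $\prod_{v\mid\infty}|x|_v=|\Nm_{K/\QQ}x|$. If $\bfx$ is an integral vector all of whose conjugates are $O(T)$, then $H(\bfx)\ll T^d$.

We use the sieve of Ekedahl \cite{Eke} in the form given by Poonen \cite[Lemma 5.1]{Poo}. Let $f,g\in\ZZ[X_1,\dots,X_l]$ be coprime over $\QQ$. Consider the proportion of integer points in the box $|X_i|\leq B_i$ at which $f$ and $g$ have a common prime factor $p\geq p_0$. Poonen's lemma states that the limit superior of this proportion as $\min_iB_i\to\infty$ tends to $0$ as $p_0\to\infty$. No relation between the sides $B_i$ is needed.

\begin{lemma}\label{lem:sieve}
Let $\mathcal Y\subset\mathbb A^l_\cO$ be a closed subscheme whose generic fibre has codimension at least $2$. Fix $\eta$, a nonzero ideal $\fn$, and $\bfz^0\in\cO^l$. Assume that $\mathcal Y(\cO/\fp)\neq(\cO/\fp)^l$ for all $\fp\nmid\fn$. Then for all sufficiently large real numbers $Z_1,\dots,Z_l$ there are $\gg(Z_1\cdots Z_l)^d$ vectors $\bfz\in\cO^l$ such that
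\[
\bfz\equiv\bfz^0\bmod\fn,\qquad z_i\in Z_i\cV_\eta\text{ for all }i,\qquad \bfz\bmod\fp\notin\mathcal Y\text{ for all }\fp\nmid\fn.
\]
\end{lemma}
\begin{proof}
Let $\rho_\fp$ be the density of $\mathcal Y(\cO/\fp)$. For $\fp\nmid\fn$ we have $\rho_\fp<1$ and $\rho_\fp=O((\Nm\fp)^{-2})$, so $\prod_{\fp\nmid\fn}(1-\rho_\fp)>0$. Impose the last condition only for the $\fp$ lying over primes $p<p_0$. By the Chinese remainder theorem this leaves at least $c(Z_1\cdots Z_l)^d$ vectors once $\min_iZ_i$ is large, with $c>0$ independent of $p_0$.

Now write $\bfz$ in a $\ZZ$-basis of $\cO^l$. The equations of $\mathcal Y$ define a $K$-subvariety of $\mathbb A^{ld}$ of codimension at least $2$. The union of its conjugates is contained in $\{f=g=0\}$ for two coprime polynomials $f,g$ over $\ZZ$. By the Nullstellensatz, if $\bfz\bmod\fp\in\mathcal Y$ and $\fp$ lies over a large prime $p$, then $p$ divides the values of $f$ and $g$. For $p_0$ large, Poonen's lemma shows that the primes $p\geq p_0$ remove at most half of our vectors.
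\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}
We first count points on the source of an admissible morphism. Part (1) of the next lemma is a lower bound for a toric pair. Part (2) uses the conics of Browning and Van Valckenborgh \cite{BVV}.

\begin{lemma}\label{lem:source}
Let $S$ be a finite set of places which contains those dividing $2\infty$, and assume that $\cO_S$ is a principal ideal domain. Let $k\geq1$, and let $\Theta_v\subset\PP^k(K_v)$ be nonempty open sets for $v\in S$. Consider the points $t\in\PP^k(K)$ of height at most $B$ which lie in all the $\Theta_v$.
\begin{enumerate}
\item Let $0\leq j\leq k+1$. For $\gg B^{k+1-j+j/m}$ of these points, the primitive coordinates $t_1,\dots,t_j$ are $m$-full at all $v\notin S$.
\item Let $k=1$. For $\gg B^{1/2}$ of these points, $t_1$, $t_2$ and $t_1+t_2$ are $2$-full in primitive coordinates at all $v\notin S$.
\end{enumerate}
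\end{lemma}
\begin{proof}
We may assume that the linear forms in question, and all the coordinates, do not vanish on the $\Theta_v$. By weak approximation there is a rational point lying in all the $\Theta_v$. Since $\cO_S$ is principal, it has coordinates $\bfc\in\cO^{k+1}$ which are primitive outside $S$.

(1) Put $\nu_i=m$ for $i\leq j$ and $\nu_i=1$ for $i>j$. Let $T=B^{1/d}$. We take $t_i=c_iy_i^{\nu_i}$, where $y_i\in\cO\cap T^{1/\nu_i}\cV_\eta$ satisfy the following conditions.
\begin{itemize}
\item For $\fp\in S$, each $y_i$ is congruent to $1$ modulo a fixed high power of $\fp$.
\item For $\fp\notin S$ dividing $c_1\cdots c_{k+1}$, we have $y_i\equiv0\bmod\fp$ if $\fp\mid c_i$, and $y_i\equiv1\bmod\fp$ otherwise.
\item No other prime divides two of the $y_i$.
\end{itemize}
By Lemma \ref{lem:sieve} there are $\gg B^{\sum_i1/\nu_i}$ such vectors $\bfy$. For $\eta$ small, the point $t$ lies in all the $\Theta_v$. Outside $S$, the vector $\bft$ is primitive and $t_1,\dots,t_j$ are $m$-full. Also $H(t)\ll B$.

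Two such vectors $\bft$ defining the same point differ by a unit of $\cO$ with bounded conjugates. There are finitely many such units, so each point arises from $O(1)$ vectors $\bfy$. Rescaling $B$ by a constant proves (1).

(2) Put $c_3=-c_1-c_2$. The conic $C\colon c_1y_1^2+c_2y_2^2+c_3y_3^2=0$ contains $(1:1:1)$, so it is isomorphic to $\PP^1$. We map it to $\PP^1$ by $t=(c_1y_1^2:c_2y_2^2)$. For $v\in S$ we require $\bfy$ to be close to $(1:1:1)$.

Suppose that $\fp\notin S$ divides one of the $c_i$, say $c_1$. Then $c_2\equiv-c_3\not\equiv0\bmod\fp$. By Hensel's lemma, $C(K_\fp)$ has a point $(0:1:y_3)$ with $y_3$ a unit, and we require $\bfy$ to be congruent to this point modulo $\fp$.

Under these conditions, for every $\fp\notin S$ and $\bfy$ primitive at $\fp$, the vector $(c_iy_i^2)_i$ is primitive with $2$-full entries. The composite map $\PP^1\cong C\to\PP^1$ has degree $4$. So (2) follows from (1), applied with $k=1$, $j=0$ and height bound a small multiple of $B^{1/4}$.
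\end{proof}

\begin{proposition}\label{prop:alpha}
Under the assumptions of Lemma \ref{lem:pullback}, we have $N_\Omega(B)\gg B^{\alpha(\varphi)}$.
\end{proposition}
\begin{proof}
The morphism $\varphi$ is finite, and $H(\varphi(t))\ll H(t)^\delta$. Combine Lemmas \ref{lem:pullback} and \ref{lem:source}, with $S'$ large enough for both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
By Lemma \ref{lem:thin} we may assume that $Z$ is empty. By weak approximation on $\PP^n$, there is $P\in U(K)$ lying in $\Omega_v$ for all $v\in S$. This point need not be an $\cM$-point. Proposition \ref{prop:through} gives an admissible $\varphi$ through $P$ with $\alpha(\varphi)\geq a$, and Proposition \ref{prop:alpha} gives $N_\Omega(B)\gg B^a$. The density statement holds because $\cW(\Omega)$ is nonempty for every $\Omega$.
\end{proof}

\subsection{The general lower bound}\label{sec:general}
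For the rest of the article, $r=s-n-1$ is positive and any $n+1$ of the forms $L_i$ are linearly independent. We put
\[
\Gamma=\{\bfe\in\NN^s\mid\wt(\bfe)=1\}.
\]
A \emph{block} is a set $I\subset\{1,\dots,s\}$ with $\one_I\in\Gamma$. The number in \eqref{eq:ageneral} is $a=\sum_i1/m_i-r$.

\begin{theorem}\label{thm:general}
Assume that there are $r+1$ disjoint blocks $I_0,\dots,I_r$, and that the complement $J$ of their union is nonempty. Then for every local condition $\Omega$ and every thin set $Z$,
\[
\#\{P\in\cW(\Omega)\setminus Z\mid H(P)\leq B\}\gg B^a(\log B)^{\#\Gamma-s}.
\]
\end{theorem}

\begin{example}
If all weights equal $m$, the blocks are the sets with $m$ elements. The assumption is then $s>m(r+1)$, which is the same as $a>1$. So Theorem \ref{thm:general} implies Theorem \ref{thm:logs}.
\end{example}

\begin{example}
For arbitrary weights, the assumption holds whenever $a\geq m=\max_im_i$. Indeed, for each $2\leq\nu\leq m$, divide the indices of weight $\nu$ into blocks of size $\nu$ and a remainder of size less than $\nu$. The remainders contribute less than $m-1$ to $\sum_i1/m_i=a+r$. So we obtain at least $r+2$ blocks.
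\end{example}

\subsection{Proof of Theorem \ref{thm:general}, part I: the parametrization}
The forms $L_i$ identify $K^{n+1}$ with a subspace
\[
\Lambda=\{\bfx\in K^s\mid x_1\bfv_1+\dots+x_s\bfv_s=0\},\qquad \bfv_i\in\cO^r.
\]
From now on we represent points of $\PP^n$ by vectors in $\Lambda$. This changes the height by a bounded factor. A nonzero vector in $\Lambda$ has at most $n$ zero entries, so any $r$ of the $\bfv_i$ are linearly independent.

Call a point of $\PP^n$ \emph{regular} if its coordinates satisfy
\[
\det\Big(\sum_{i\in I_1}x_i\bfv_i,\ \dots,\ \sum_{i\in I_r}x_i\bfv_i\Big)\neq0.
\]
Regular points form a nonempty Zariski open set. To see this, choose one index in each of $I_1,\dots,I_r,J$. The corresponding $r+1$ vectors $\bfv_i$ satisfy a linear relation in which all coefficients are nonzero, and this relation is a regular point.

\begin{lemma}\label{lem:base}
The set $\cW(\Omega)$ contains a regular point.
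\end{lemma}
\begin{proof}
After shrinking $\Omega_v$ at one infinite place, we may assume that all its points are regular. Choose a rational point $\bfx^0$ lying in $\Omega_v$ for all $v\in S$. Consider the vectors $\bfx\in\Lambda$ for which $x_i/x_i^0$ is constant on each of the $r+2$ sets $I_0,\dots,I_r,J$. They form a space $W\ni\bfx^0$ of dimension at least $2$. The inclusion of $\PP(W)$ has at most one special factor, which comes from $J$. So it is admissible, and Proposition \ref{prop:alpha} shows that $\cW(\Omega)$ is nonempty.
\end{proof}

By Lemmas \ref{lem:thin} and \ref{lem:base}, Theorem \ref{thm:general} follows from the next proposition.

\begin{proposition}\label{prop:main}
Let $\bfc\in\Lambda\cap\cO^s$ represent a regular point of $\cW(\Omega)$. Then $\cW(\Omega)$ contains $\gg B^a(\log B)^{\#\Gamma-s}$ points of height at most $B$ with coordinates of the form
\begin{equation}\label{eq:torsor}
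x_i=c_i\prod_{\bfe\in\Gamma}z_\bfe^{e_i},\qquad z_\bfe\in\cO.
\end{equation}
\end{proposition}

We single out the variables attached to the blocks. Write $u_j$ for $z_{\one_{I_j}}$, and put
\[
E=\Gamma\setminus\{\one_{I_0},\dots,\one_{I_r}\},\qquad \bfz=(z_\bfe)_{\bfe\in E},\qquad f_i(\bfz)=\prod_{\bfe\in E}z_\bfe^{e_i}.
\]
Then \eqref{eq:torsor} becomes
\begin{equation}\label{eq:x}
x_i=c_if_i(\bfz)u_j\quad(i\in I_j),\qquad x_i=c_if_i(\bfz)\quad(i\in J).
\end{equation}

\begin{lemma}\label{lem:zero}
Every $\bfe\in E$ has a zero entry in each of the blocks $I_0,\dots,I_r$. In particular, every $\bfe\in\Gamma$ has at most $n$ nonzero entries.
\end{lemma}
\begin{proof}
If $\bfe\in\Gamma$ has no zero entry in $I_j$, then $\bfe-\one_{I_j}\in\NN^s$ has weight $0$, so $\bfe=\one_{I_j}$. Thus the elements of $E$ have at least $r+1$ zero entries. The same is true of each $\one_{I_j}$, which vanishes on $J$ and on the other $r$ blocks.
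\end{proof}

Put $\bfw_i=c_i\bfv_i$, so that $\sum_i\bfw_i=0$. Define
\[
A_j(\bfz)=\sum_{i\in I_j}f_i(\bfz)\bfw_i,\qquad A_J(\bfz)=\sum_{i\in J}f_i(\bfz)\bfw_i.
\]
Let $A(\bfz)$ be the $r\times(r+1)$ matrix with columns $A_0(\bfz),\dots,A_r(\bfz)$. The vector \eqref{eq:x} lies in $\Lambda$ if and only if
\begin{equation}\label{eq:linear}
A(\bfz)\bfu+A_J(\bfz)=0.
\end{equation}
One solution is $(\bfz,\bfu)=(\one,\one)$.

Let $\mu_j(\bfz)$ be $(-1)^j$ times the minor of $A(\bfz)$ obtained by omitting $A_j(\bfz)$, and let $\bfmu=(\mu_0,\dots,\mu_r)$. Then $A(\bfz)\bfmu(\bfz)=0$. Since $\bfc$ is regular, we have $\mu_0(\one)\neq0$.

\begin{lemma}\label{lem:codim}
The common zero locus of $\mu_0,\dots,\mu_r$ has codimension at least $2$ in $\mathbb A^E_K$.
\end{lemma}
\begin{proof}
For each $i$, the set $E$ contains the vector whose only nonzero entry is $m_i$, in position $i$. We call these $s$ vectors \emph{pure}, and we write $\xi_i$ for the corresponding variables. The other elements of $E$, and their variables, are called \emph{mixed}. Thus $f_i$ is $\xi_i^{m_i}$ times a monomial in the mixed variables.

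Suppose that $g$ is a common irreducible factor of the $\mu_j$. The polynomial $\mu_j$ does not involve $\xi_i$ for $i\in I_j\cup J$. Hence $g$ involves no pure variable. By multilinearity,
\[
\mu_0=\sum_{i_1\in I_1,\dots,i_r\in I_r}\det(\bfw_{i_1},\dots,\bfw_{i_r})\,f_{i_1}\cdots f_{i_r}.
\]
All these determinants are nonzero, and distinct terms contain distinct monomials in the pure variables. So $g$ divides every product $f_{i_1}\cdots f_{i_r}$. In particular it is a scalar multiple of some $z_\bfe$. But by Lemma \ref{lem:zero} we can choose the indices with $e_{i_1}=\dots=e_{i_r}=0$, which is a contradiction.
\end{proof}

We now refine $\Omega$, taking a small neighbourhood of $\bfc$ at each new place. This is allowed because $\bfc$ is an $\cM$-point outside $S$. In this way we arrange the following.
\begin{itemize}
\item The finite places in $S$ are exactly the primes dividing a positive integer $q$.
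\item The elements $c_1,\dots,c_s$ and $\mu_0(\one)$ are units outside $S$.
\item If $\fp\notin S$ and $\bfx\in\Lambda$ is primitive at $\fp$, then the multiplicity of the corresponding point is $(\ord_\fp x_i)_i$.
\end{itemize}
After replacing $q$ by a power, we may also assume that for each $\fp\in S$ we have $\ord_\fp\mu_0(\one)<\ord_\fp q$, and that every $\bfx\in\Lambda$ with $x_i/c_i\in1+q\cO$ for all $i$ defines a point of $\Omega_\fp$.

\begin{definition}
A vector $\bfz\in\cO^E$ is \emph{good} if $\bfz\equiv\one\bmod q^2$, no prime divides two of its entries, and no prime $\fp\nmid q$ divides all of $\mu_0(\bfz),\dots,\mu_r(\bfz)$.
\end{definition}

\begin{lemma}\label{lem:solve}
Let $\bfz$ be good, with nonzero entries, and put $R=\prod_{\bfe\in E}z_\bfe$.
\begin{enumerate}
\item Equation \eqref{eq:linear} has a solution $\bfu^*\in\one+q\cO^{r+1}$. Hence $\bfu=\bfu^*+qt\bfmu(\bfz)$ is a solution for every $t\in\cO$.
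\item Let $\fp\nmid q$. For these solutions, the vector \eqref{eq:x} is primitive at $\fp$, unless $\fp\mid R$ and $t$ lies in one particular residue class modulo $\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\fp\mid q$ we have $\ord_\fp\mu_0(\bfz)=\ord_\fp\mu_0(\one)<\ord_\fp q$. Since $\bfz$ is good, it follows that the ideal generated by the $\mu_j(\bfz)$ contains $q$. By Cramer's rule, this ideal annihilates the cokernel of $A(\bfz)\colon\cO^{r+1}\to\cO^r$. Therefore
\[
A(\bfz)\one+A_J(\bfz)=\sum_i(f_i(\bfz)-1)\bfw_i\in q^2\cO^r\subset A(\bfz)\big(q\cO^{r+1}\big),
\]
which proves (1).

(2) Suppose that $\fp$ divides every $x_i$. Taking $i\in J$, we see that $\fp$ divides some $z_\bfe$. This $\bfe$ is unique because $\bfz$ is good. By Lemma \ref{lem:zero}, each block contains an index $i$ with $\fp\nmid f_i(\bfz)$. Hence $\bfu\equiv0\bmod\fp$. Since $q\bfmu(\bfz)\not\equiv0\bmod\fp$, this holds for at most one class $t\bmod\fp$.
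\end{proof}

\subsection{Proof of Theorem \ref{thm:general}, part II: counting}
We now prove Proposition \ref{prop:main}. Put $T=B^{1/d}$, and let $\eta$ be a small constant. We will construct $\gg B^a(\log B)^{\#\Gamma-s}$ suitable points of height $O(B)$, which is enough.

\subsubsection{The boxes}
Put $\kappa=1/(4r+4)$, and let $\varepsilon>0$ be small. Choose powers of two
\[
Y_j\in[T^\kappa,T^{2\kappa}]\quad(0\leq j\leq r),\qquad Z_\bfe\in[T^\varepsilon,T^{2\varepsilon}]\quad(\bfe\text{ mixed}).
\]
There are $\#\Gamma-s-(r+1)$ mixed vectors, so the number of choices is $\gg(\log B)^{\#\Gamma-s}$.

For each choice there are unique positive real numbers $Z_\bfe$, for the pure vectors $\bfe$, such that
\begin{equation}\label{eq:sizes}
\prod_{\bfe\in E}Z_\bfe^{e_i}=\begin{cases}Y_j&\text{if }i\in I_j,\\ T&\text{if }i\in J.\end{cases}
\end{equation}
If $\varepsilon$ is small enough, then every $Z_\bfe$ lies between a fixed positive power of $T$ and $T$. We attach to this choice the box $\prod_{\bfe\in E}Z_\bfe\cV_\eta$.

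On this box we have $z_\bfe=Z_\bfe(1+O(\eta))$, and $f_i(\bfz)=Y_j(1+O(\eta))$ for $i\in I_j$. So for $\eta$ small, different choices give disjoint boxes.

Write $Q=Y_0\cdots Y_r$, so that $Q\leq T^{1/2}$. Raise \eqref{eq:sizes} to the power $1/m_i$ and multiply over all $i$. Every $\bfe\in E$ and every block has weight $1$, and $\sum_{i\in J}1/m_i=a-1$. We obtain
\begin{equation}\label{eq:volume}
\prod_{\bfe\in E}Z_\bfe=QT^{a-1}.
\end{equation}

\subsubsection{Good vectors in a box}
We apply Lemma \ref{lem:sieve} with $\fn=q^2\cO$ to the union of the subschemes $\{z_\bfe=z_{\bfe'}=0\}$, for $\bfe\neq\bfe'$, and $\{\bfmu=0\}$. By Lemma \ref{lem:codim}, its generic fibre has codimension at least $2$. It does not contain $\one$ modulo any $\fp\nmid q$. By \eqref{eq:volume}, each box therefore contains $\gg(QT^{a-1})^d$ good vectors, uniformly in the box.

The number of elements of $\fp$ in $Z_\bfe\cV_\eta$ is $O(Z_\bfe^d/\Nm\fp)$, since they are nonzero. Hence the average of $\sum_{\fp\mid R}1/\Nm\fp$ over all integral vectors in the box is bounded. By Markov's inequality, $\gg(QT^{a-1})^d$ of the good vectors satisfy
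\begin{equation}\label{eq:euler}
\prod_{\fp\mid R}\left(1-\frac1{\Nm\fp}\right)\gg1.
\end{equation}
We keep only these.

\subsubsection{Points over a good vector}
Fix such a vector $\bfz$. At each infinite place we have
\begin{gather*}
A_j(\bfz)=Y_j\big(A_j(\one)+O(\eta)\big),\qquad A_J(\bfz)=T\big(A_J(\one)+O(\eta)\big),\\
\mu_0(\bfz)=Y_1\cdots Y_r\big(\mu_0(\one)+O(\eta)\big).
\end{gather*}
Consider a solution $\bfu=\bfu^*+qt\bfmu(\bfz)$ from Lemma \ref{lem:solve} which satisfies
\begin{equation}\label{eq:u0}
u_0\in(T/Y_0)\cV_\eta.
\end{equation}
Put $\tilde u_j=u_jY_j/T$, and divide \eqref{eq:linear} by $T$. This gives
\[
\sum_{j=0}^r\tilde u_j\big(A_j(\one)+O(\eta)\big)+A_J(\one)+O(\eta)=0.
\]
We know that $\tilde u_0=1+O(\eta)$, that $\sum_jA_j(\one)+A_J(\one)=0$, and that $A_1(\one),\dots,A_r(\one)$ are linearly independent. Hence $\tilde u_j=1+O(\eta)$ for all $j$, and
\begin{equation}\label{eq:real}
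x_i=Tc_i(1+O(\eta))\qquad(1\leq i\leq s).
\end{equation}
The implied constants in these estimates do not depend on $\eta$. We now fix $\eta$ so small that they all apply, and that \eqref{eq:real} places our point in $\Omega_v$ for every infinite place $v$.

By \eqref{eq:real}, the point has height $O(B)$. It lies in $\Omega_\fp$ for $\fp\in S$, because $x_i/c_i\in1+q\cO$. If $\bfx$ is primitive at a prime $\fp\notin S$, then its multiplicity at $\fp$ is a sum of elements of $\Gamma$, by \eqref{eq:torsor}. Such a sum lies in $\fM$. So the point belongs to $\cW(\Omega)$ as soon as $t$ avoids the residue classes in Lemma \ref{lem:solve}(2).

Condition \eqref{eq:u0} says that $t$ lies in a convex subset of $K_\RR$ of volume $V\asymp(T/Q)^d$ and diameter $O(T/Q)$. Here we normalize volumes so that $\cO$ has covolume $1$. All successive minima of a nonzero ideal $\mathfrak a\subset\cO$ are $\asymp(\Nm\mathfrak a)^{1/d}$. So each residue class modulo $\mathfrak a$ has
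\[
V/\Nm\mathfrak a+O\big((T/Q)^{d-1}\big)
\]
elements in this set, uniformly in $\mathfrak a$. By inclusion--exclusion, the number of permitted values of $t$ is at least
\[
V\prod_{\fp\mid R}\left(1-\frac1{\Nm\fp}\right)-O\big(2^{\omega(R)}(T/Q)^{d-1}\big),
\]
where $\omega(R)$ is the number of primes dividing $R$. We have $2^{\omega(R)}=T^{o(1)}$ and $T/Q\geq T^{1/2}$. By \eqref{eq:euler}, there are thus $\gg(T/Q)^d$ permitted values. They give distinct vectors $\bfu$, since $\mu_0(\bfz)\neq0$.

Each box therefore yields
\[
\gg(QT^{a-1})^d(T/Q)^d=B^a
\]
pairs $(\bfz,\bfu)$. In total we have $\gg B^a(\log B)^{\#\Gamma-s}$ pairs.

\subsubsection{Recovering the variables}
It remains to show that each point arises from $O(1)$ of these pairs. Our vectors $\bfx$ are primitive outside $S$, have the same valuations as $\bfc$ at the primes of $S$, and satisfy \eqref{eq:real}. Two of them which define the same point differ by a unit with bounded conjugates. So each point arises from $O(1)$ vectors $\bfx$.

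Fix $\bfx$ and a prime $\fp$. At most one $z_\bfe$ with $\bfe\in E$ is divisible by $\fp$. By Lemma \ref{lem:zero},
\[
\ord_\fp u_j=\min_{i\in I_j}\ord_\fp(x_i/c_i).
\]
So $\bfx$ determines the vector $(\ord_\fp f_i(\bfz))_i$. This vector is either zero, or $\ord_\fp(z_\bfe)\,\bfe$ for the unique $\bfe$ with $\fp\mid z_\bfe$. Distinct elements of $E$ are not proportional, as they all have weight $1$. Hence $\bfx$ determines each ideal $z_\bfe\cO$.

The conjugates of $z_\bfe$ all have absolute value $\asymp|\Nm_{K/\QQ}z_\bfe|^{1/d}$, and a principal ideal has $O(1)$ generators of this kind. Finally, $\bfx$ and $\bfz$ determine $\bfu$. This proves Proposition \ref{prop:main}, and with it Theorems \ref{thm:general} and \ref{thm:logs}.\qed

\subsection{Cyclic covers}
\begin{proof}[Proof of Corollary \ref{cor:covers}]
Here all weights equal $m$, and $h=s/m=a+r$ is an integer with $h\geq r+2$. A point $\bfx\in\Lambda$ lifts to $Y(K)$ if and only if $x_1\cdots x_s$ is an $m$-th power. We first show that such points are Zariski dense.

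Divide $\{1,\dots,s\}$ into $h$ blocks, and choose an index in each. Let $\pi\colon U\to\mathbb G_m^{h(m-1)}$ record the ratios of the other coordinates in each block to the chosen one. For general $(f_i)\in\mathbb G_m^s$, any $r$ of the $h$ vectors $\sum_{i\in I}f_i\bfv_i$ attached to the blocks $I$ are linearly independent. So these $h$ vectors satisfy a linear relation with all coefficients nonzero. This shows that $\pi$ is dominant.

The fibres of $\pi$ over rational points are open subsets of linear spaces. Modulo $m$-th powers, $x_1\cdots x_s$ is the product of the coordinates of $\pi(\bfx)$. The points of the torus whose coordinates are $m$-th powers are Zariski dense, and the claim follows.

Let $Y^\circ\subset Y$ be dense and open, and let $D\subsetneq\PP^n$ be the image of its complement. Choose a regular point $\bfc\in\Lambda\cap\cO^s$ of $U\setminus D$ such that $c_1\cdots c_s$ is an $m$-th power. Choose a local condition $\Omega$ with $\bfc\in\cW(\Omega)$ and with $\Omega_v$ disjoint from $D$ for one place $v$. Every point given by Proposition \ref{prop:main} satisfies
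\[
x_1\cdots x_s=c_1\cdots c_s\prod_{\bfe\in\Gamma}z_\bfe^m,
\]
so it lifts to $Y^\circ(K)$. We conclude by applying that proposition with $B^{1/a}$ in place of $B$.
\end{proof}

\begin{remark}\label{rem:covers}
The variety $Y$ is locally given by $y^m=x_1\cdots x_k$. The toric valuation with $\ord x_i=e_i$ has log discrepancy $\wt(\bfe)$. So $Y$ has canonical singularities, with $\#\Gamma-s=b-1$ crepant exceptional divisors. Its class group has rank one. Indeed, $Y$ is rational, we have $n\geq3$, and a nontrivial rank one local system on $U(\mathbb C)$ has no cohomology below degree $n$ \cite{Hat}. The version of Manin's conjecture due to Batyrev and Tschinkel \cite{BT} therefore predicts the order $B(\log B)^{b-1}$.
\end{remark}

\begin{thebibliography}{PSTVA21}

\bibitem[BT98]{BT} V. Batyrev and Y. Tschinkel, \emph{Tamagawa numbers of polarized algebraic varieties}, Ast\'erisque 251 (1998), 299--340.

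\bibitem[BD26]{BD} C. Bernert and Y. Diao, \emph{Sums of three and four squarefull numbers}, arXiv:2612.27163.

\bibitem[BVV12]{BVV} T. D. Browning and K. Van Valckenborgh, \emph{Sums of three squareful numbers}, Exp. Math. 21 (2012), 204--211.

\bibitem[BY21]{BY} T. D. Browning and S. Yamagishi, \emph{Arithmetic of higher-dimensional orbifolds and a mixed Waring problem}, Math. Z. 299 (2021), 1071--1101.

\bibitem[Eke91]{Eke} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Pauli 40 (1991), 53--59.

\bibitem[FLS18]{FLS} C. Frei, D. Loughran and E. Sofos, \emph{Rational points of bounded height on general conic bundle surfaces}, Proc. Lond. Math. Soc. 117 (2018), 407--440.

\bibitem[Hat75]{Hat} A. Hattori, \emph{Topology of $\mathbb C^n$ minus a finite number of affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 205--219.

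\bibitem[Moe24]{MoeApprox} B. Moerman, \emph{Generalized Campana points and adelic approximation on toric varieties}, arXiv preprint, 2024.

\bibitem[Moe25a]{MoeConj} B. Moerman, \emph{Manin's conjecture for $\cM$-points}, arXiv preprint, 2025.

\bibitem[Moe25b]{MoeToric} B. Moerman, \emph{$\cM$-points of bounded height on toric varieties}, arXiv preprint, December 2025.

\bibitem[NS24]{NS} M. Nakahara and S. Streeter, \emph{Weak approximation and the Hilbert property for Campana points}, Michigan Math. J. 74 (2024), 227--252.

\bibitem[Ope26]{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem[PSTVA21]{PSTVA} M. Pieropan, A. Smeets, S. Tanimoto and A. V\'arilly-Alvarado, \emph{Campana points of bounded height on vector group compactifications}, Proc. Lond. Math. Soc. 123 (2021), 57--101.

\bibitem[Poo03]{Poo} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003), 353--373.

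\bibitem[Ser08]{Ser} J.-P. Serre, \emph{Topics in Galois theory}, second edition, A K Peters, 2008.

\bibitem[Shu21]{Shu} A. Shute, \emph{Sums of four squareful numbers}, arXiv:2104.06966.

\bibitem[Str22]{Str} S. Streeter, \emph{Campana points and powerful values of norm forms}, Math. Z. 301 (2022), 627--664.

\bibitem[VV12]{VV} K. Van Valckenborgh, \emph{Squareful numbers in hyperplanes}, Algebra Number Theory 6 (2012), 1019--1041.

\bibitem[Wei26]{Wei} D. Wei, \emph{Weak approximation for Campana points on projective spaces}, arXiv:2610.05032.

\end{thebibliography}
\end{document}
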